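\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ls}{\lesssim}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf 4D Evaporating Dilatonic Black Holes\\ up to the Last Ray}

\vspace{0.8cm}
{\large ABSTRACT}
\end{center}

We study a spherical shock wave falling into a 4D extremal dilatonic black hole, with one-loop back-reaction and without linearising. Peleg found that the 4D solution matches the 2D solution of Russo, Susskind and Thorlacius (RST) only at the start of the radiation. We prove that in the S-wave extension of the RST model the matching lasts through the evaporation. Let $g$ be the 4D coupling at infinity and $m$ the 2D mass, both normalised by the anomaly coefficient. For small $g$ and $m\le g^{-1/2+\nu}$, with any fixed $\nu>0$, the 4D solution exists out to null infinity and forms an apparent horizon. It evaporates until any prescribed positive remainder of the 2D mass parameter is left. Its $r$--$t$ geometry and its Hawking energy differ from the 2D ones by $O(gm^2)$, up to logarithms. We also derive the leading 4D correction to the radiated energy, which shows that this error is attained.

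\section{Introduction}

An extremal magnetic dilatonic black hole [1] consists of an asymptotically flat region, a mouth, and an infinite throat. The low energy physics in the throat is 2D dilaton gravity [2,3], in which black holes form and evaporate [4]. With a suitable local counterterm the 2D back-reaction equations can be solved exactly [5]. This RST solution is regular up to a last ray, on which the apparent horizon meets the singularity.

Is the RST solution the throat of an asymptotically flat 4D solution? Peleg [6] examined this by linearising the 4D equations outside a fixed radius. He could match the two solutions only for a small anomaly coefficient $\kappa$, a small 2D mass, and early times. He concluded that the S-wave picture fails before an apparent horizon forms, when the radiated energy approaches that of the shock.

The other work known to us does not settle the question. Refs.~[2,7] treat static backgrounds and their linear perturbations. The exact time-dependent solutions of [8] have prescribed charged null dust as their source. Near-extremal evaporation with back-reaction has been studied numerically, or in the near-horizon limit, for Reissner--Nordstr\"om and similar models [9], whose throat is $AdS_2$. Nonlinear stability is known for the classical extremal Reissner--Nordstr\"om solution in spherical symmetry [10].

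We show that the answer is yes. We treat the throat, the mouth and the flat region in one nonlinear system, in which the radius of the spheres is dynamical. The result holds for every $\kappa>0$ at weak 4D coupling, and the mass and lifetime may grow as a power of the inverse coupling. The method comes from the classical stability problem: a continuity argument in a gauge normalised in the future, as in [10], with local energy decay and red-shift estimates, as in [11].

Section 2 gives the equations and the extremal solution. Section 3 describes the collapse in 2D and 4D and states the main result. Sections 4 and 5 prove it. Section 6 treats the Hawking radiation and explains the mismatch found in [6]. Section 7 contains the conclusions.

\section{The 4D Extremal Black Hole and its 2D Throat}

We start from
\begin{equation}
I^{(4)}=\frac1{2\pi}\int d^4x\sqrt{-G}\,e^{-2\phi}\Big(R+4(\nabla\phi)^2-\tfrac12{\cal F}^2\Big),
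\end{equation}
with ${\cal F}_{\theta\varphi}=Q\sin\theta$ and
\begin{equation}
ds^2=-f\,du\,dv+Q^2e^{2\sigma}d\Omega_2^2,\qquad f=e^{2\rho}.
\end{equation}
We use units with $2Q=1$. The matter consists of $N$ conformal fields on the $(u,v)$ plane, like the fermion zero modes of [2,3], and $\kappa=N/12$. Energies are measured in units of $\kappa/4$. Define
\begin{equation}
\Phi=e^{\ell}=\frac{16\pi Q^2}{\kappa}e^{2\sigma-2\phi},\qquad U=2e^{-2\sigma}-e^{-4\sigma},
\end{equation}
so that $\Phi$ is proportional to the Einstein frame area. With subscripts denoting derivatives, the one-loop S-wave action is
\begin{equation}\label{act}
I=\frac{\kappa}{4\pi}\int du\,dv\Big[\Phi\big(2\rho_{uv}-\ell_u\ell_v+2\sigma_u\sigma_v+Uf\big)-4\rho_u\rho_v+2H\rho_{uv}\Big].
\end{equation}
The term $-4\rho_u\rho_v$ is the Polyakov action. The last term is the RST counterterm, which we extend out of the throat by
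\begin{equation}\label{H}
H=\ell+e^\sigma-1-\sigma .
\end{equation}
With $Z=H+4\rho$ and $S=\Phi+Z$, the field equations are
\begin{align}
&S_{uv}=-\Phi Uf,\label{e1}\\
&2(1+\Phi^{-1})\rho_{uv}+2\ell_{uv}+\ell_u\ell_v+2\sigma_u\sigma_v+Uf=0,\label{e2}\\
&(\Phi\sigma_u)_v+(\Phi\sigma_v)_u=\tfrac12\Phi fU_\sigma+(e^\sigma-1)\rho_{uv},\label{e3}\\
&S_{vv}-2\rho_vS_v+4\rho_v^2-\Phi\ell_v^2+2\Phi\sigma_v^2=-T(v),\label{con}
\end{align}
where $T$ is the incoming flux. There is a similar $uu$ constraint, and (\ref{e1})--(\ref{e3}) propagate both constraints. The evolution equations can be solved for $\rho_{uv},\ell_{uv},\sigma_{uv}$ wherever $2(\Phi-1)^2\ne(e^\sigma-1)^2$. Setting $\sigma=0$ gives exactly the RST model, which is singular at $\Phi=1$.

Let $\phi_0$ be the dilaton at infinity, and put
\begin{equation}
g=\frac{\kappa e^{2\phi_0}}{16\pi Q^2},\qquad L=\ln\frac1g .
\end{equation}
Define functions of one variable $x$ by
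\begin{equation}\label{ext}
y+\ln y=x-L,\qquad r=1+y,\qquad s=\ln r,\qquad \Phi=\frac{yr}{g}.
\end{equation}
The extremal black hole is $\rho=0$, $x=v-u$, $\sigma=s(x)$. Its spheres have radius $Qr$, and its mouth is at $x\approx L$. Since $H=x$ on this solution, all the one-loop terms drop out of the equations. Among counterterms $H=\ell+h(\sigma)$ with $h$ regular and $h(0)=0$, only (\ref{H}) is linear in $x$. It is therefore the only one that leaves the extremal black hole an exact solution.

With a prime denoting $d/dx$, we have $y'=y/r$. We shall use
\begin{equation}
J=\Phi',\quad W=\frac J\Phi=1-\frac{y^2}{r^2},\quad c=\frac{4s'}{W}=\frac{4y}{2r-1},\quad c'=\frac{4y}{r(2r-1)^2},
\end{equation}
and the identities
\begin{equation}\label{id}
W'=-2s'^2,\qquad \frac{J'}{\Phi}=U(s)=W^2-2s'^2,\qquad U_\sigma(s)+cU(s)=-c'W .
\end{equation}

For a general solution we \emph{define} $x$ from $\Phi$ through (\ref{ext}). The deviation from extremality is then described by a radius mode and a mass function,
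\begin{equation}\label{mu}
\chi=\sigma-s(x),\qquad \mu=J\big(1+e^{c\chi}x_ux_v/f\big).
\end{equation}
In these variables $H=x+\zeta$, with $\zeta=r(e^\chi-1)-\chi$. Using $\Phi s'=cJ/4$ and (\ref{e1}), equation (\ref{e3}) becomes
\begin{gather}
(\Phi\chi_u)_v+(\Phi\chi_v)_u+\Phi f\,\Pi_\chi=\Sigma,\label{chi}\\
\Sigma=-\tfrac12c'e^{-c\chi}f\mu+\tfrac12cZ_{uv}+(e^\sigma-1)\rho_{uv}.\label{Sig}
\end{gather}
Here $\Pi(x,0)=0$ and $\Pi_\chi=-\frac12(U_\sigma+cU+c'We^{-c\chi})$. Expanding in $\chi$ gives
\begin{equation}\label{V}
\Pi=V\chi^2+O(|\chi|^3/r^3),\qquad V=\frac{2}{r^2(2r-1)^2}>0 .
\end{equation}

\section{4D and 2D Collapse with Back-Reaction}

We take the 2D case first and mark its fields with a star. Behind a shock $T=m\,\delta(v)$, the RST solution [5] is
\begin{gather}
\Phi_*-\ln\Phi_*=e^{v-u}-(v-u)+\mu_*(u),\qquad f_*=e^{v-u}/\Phi_*,\label{rst}\\
\mu_*(u)=m-\ln(1+me^u),
\end{gather}
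with $\Phi_*=e^{x_*}>1$. Here $u$ is the proper retarded time at future null infinity ${\cal I}^+$. The flat coordinate $\bar u$ in front of the shock obeys $e^{-\bar u}=m+e^{-u}$. The apparent horizon is $v=u$, and the last ray is $\mu_*=0$. For $0<\gamma<1$, let $u_\gamma$ be the ray on which $\mu_*=\gamma$.

In 4D we launch the shock from any sphere $x=x_0\ge L+1$, that is, from any radius $r_0\ge2$. Put $\alpha=1-m/J(x_0)$ and $\bar u_0=-x_0/\alpha$. The data are
\begin{equation}\label{data}
\begin{aligned}
&\rho=\chi=0,\quad x=v/\alpha-\alpha\bar u&&\text{for }v\le0,\\
&\rho=\chi=0,\quad x=x_0+v&&\text{on }\bar u=\bar u_0,\ v\ge0 .
\end{aligned}
\end{equation}
The first line is the extremal black hole in boosted coordinates. The constraints hold in the vacuum state of $(\bar u,v)$, apart from a shock on $v=0$. Its energy is $m(1+1/J(x_0))/\alpha$, which tends to $m$ as $r_0\to\infty$. By (\ref{e1}) the jump of $S_v$ is constant along the shock, so
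\begin{equation}\label{jump}
S_v-1=(J-m)/\alpha\qquad\text{on }v=0^+ .
\end{equation}

Put
\begin{equation}
M=1+m,\qquad \delta=M\sqrt g,\qquad \theta(u)=1+\mu_*(u).
\end{equation}
The letter $C$ denotes constants that depend only on $\gamma$, and $A\asymp B$ means $B/C\le A\le CB$. We write $A\ls B$, or $A=O(B)$, if $|A|\le CL^nB$ with $n$ depending only on $\gamma$.

\medskip\noindent{\bf Theorem.} {\em Fix $0<\gamma<1$ and $0<\nu<\frac12$, and let $g$ be sufficiently small. Let $2\gamma\le m\le g^{-1/2+\nu}$ and $r_0\ge2$. Then the solution of (\ref{e1})--(\ref{con}) with data (\ref{data}) exists and is smooth for all $v\ge0$, from the initial ray up to $u=u_\gamma$. Here $u$ is the proper retarded time at ${\cal I}^+$, with $u=-L$ where the shock crosses $x=L$. Throughout this region}
\begin{gather}
x-x_*\ls\delta^2(1+\ln r),\qquad \chi\ls\delta/\sqrt\Phi,\label{th1}\\
|\ln(f/f_*)|+|(x-x_*)_v|+|(x-x_*)_u|/f\ls\delta^2/r.\label{th2}
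\end{gather}

Thus the RST solution determines the whole 4D space-time up to these errors. One keeps its metric, and reads off the radius and the dilaton by inserting $x_*$ in (\ref{ext}).

We shall need some properties of (\ref{rst}) for $v\ge0$ and $u\le u_\gamma$. We have $-1\le u_\gamma\le m$ and $-1\le\theta_u\le0$, with $\theta_u\le-1/C$ for $u\ge0$. Also
\begin{equation}\label{F}
\Phi_*-1\asymp\Phi_*\asymp e^{v-u}+\theta(\min(u,v)),\quad -\partial_ux_*\asymp f_*\le1,\quad|\partial_vx_*|\le C .
\end{equation}
The function $f_*$ increases with $v$, and does so at least as fast as $e^v$ when $v\le u$. For $v-u\ge L$, the difference $x_*-(v-u)$ and its first derivatives are $O(Me^{u-v})$.

\section{The 4D Geometry}

\subsection{The continuity argument}

Fix $v_1>u_\gamma+L$, and consider a solution on a rectangle $\bar u_0\le\bar u\le\bar u_1$, $0\le v\le v_1$. Choose the coordinate $u$ so that $f(u,v_1)=1$. Fix its origin by setting $u=-x$ at the last point of the shock in the rectangle with $x\ge L$. Let $u$ range over $[u_0,u_1]$, with $u_1\le u_\gamma$. On the shock, $f=d\bar u/du$ and $x_u=-\alpha f$.

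Let $E$ be the supremum over the rectangle of the sum of the two fluxes
\begin{equation}
E_{\rm out}=\int_0^v\Phi(\chi_v^2+f\Pi)\,dv,\qquad E_{\rm in}=\int_{u_0}^u\Phi(\chi_u^2+f\Pi)\,du,
\end{equation}
and define
\begin{align}
b&=\delta+\sqrt E+\sup\Big\{\sqrt\Phi\,\big(|\chi|+|\chi_u|/f+r|\chi_v|\big)+\sqrt g\,|\mu|\Big\},\\
\Delta&=\sup\Big\{\frac{|x-x_*|}{1+\ln r}+r\Big(\Big|\ln\frac f{f_*}\Big|+|(x-x_*)_v|+\frac{|(x-x_*)_u|}f\Big)\Big\}.
\end{align}
We assume
\begin{equation}\label{boot}
b\le\sqrt\delta,\qquad\Delta\le\sqrt\delta,
\end{equation}
and prove $\Delta\ls b^2$ in this section and $b\ls\delta$ in the next. Since $\delta\le2g^\nu$, these bounds strictly improve (\ref{boot}).

Call $v-u\le L$ the \emph{throat} and $v-u\ge L$ the \emph{exterior}. By (\ref{boot}), in the throat
\[
y\le C,\qquad \Phi-1\asymp J-1\asymp J\asymp\Phi_*,\qquad Jf\asymp e^{v-u},
\]
while in the exterior
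\[
y\asymp r\asymp1+v-u-L,\qquad\Phi\asymp r^2/g,\qquad J\asymp r/g,\qquad f\asymp1 .
\]
Everywhere $|x_u|\le Cf$, $|x_v|\le C$ and $\Pi\ge\frac12V\chi^2$. We measure errors by
\begin{equation}
a=\frac{b^2}{\theta(\min(u,v))}\ \le\ \bar a=\frac{b^2}{\theta(u)} .
\end{equation}
The weight $a$ is nondecreasing in $u$ and in $v$. From $\theta\le M$, $b\ge\delta$ and (\ref{F}),
\begin{equation}\label{w}
\frac y{\sqrt\Phi}\le\sqrt g,\qquad \max(gM,g|\mu|)\le b\sqrt g\le a,\qquad\frac{b^2}\Phi\le\frac{Ca}{r^2},\qquad\frac{|\mu|}{\Phi}\le\frac C{r^2}.
\end{equation}
We also use the following integrals, which follow from the properties listed above:
\begin{gather}
\int_{u_0}^u\frac{f\,du}{r^2}+\int_v^{v_1}\frac{f\,dv}{r^2}\ls\frac1r,\qquad\int_0^v\frac{f\,dv}{r^2}\ls f,\qquad\int_{u_0}^u\frac{f\,du}\Phi\ls\frac r\Phi,\nonumber\\
\int_{-L}^{u_\gamma}\frac{du}{\theta}\ls1,\qquad\iint\frac f{r^3}\ls M,\qquad\iint\frac{\bar af}{r^3}\ls b^2 .\label{int}
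\end{gather}

\subsection{Second derivatives}

Let $\eta=2\rho+x-(v-u)$. This combination vanishes both for the extremal black hole and for the RST solution. Put
\[
A=fU+U(s)x_ux_v,\qquad Y=2s'(x_u\chi_v+x_v\chi_u)+2\chi_u\chi_v .
\]
By (\ref{id}), equation (\ref{e2}) reads
\begin{equation}\label{rho}
2(1+\Phi^{-1})\rho_{uv}+2Wx_{uv}+A+Y=0 .
\end{equation}
Together with (\ref{e1}) it gives
\begin{align}
(J-1)x_{uv}&=-\Phi A-2\eta_{uv}-\zeta_{uv},\label{xuv}\\
(\Phi-1)\eta_{uv}&=(\Phi-J)x_{uv}-\Phi Y+\zeta_{uv}.\label{euv}
\end{align}
Differentiating $\zeta$ and using (\ref{chi}), we also have
\begin{align}
\zeta_{uv}={}&\tfrac12(e^\sigma-1)\Big(\frac\Sigma\Phi-f\Pi_\chi\Big)+\Big[\frac yre^\chi-\frac W2(e^\sigma-1)\Big](x_u\chi_v+x_v\chi_u)\nonumber\\
&+e^\sigma\chi_u\chi_v+(e^\chi-1)\Big(\frac yrx_{uv}+\frac y{r^3}x_ux_v\Big).\label{zuv}
\end{align}
The square bracket is at most $C(y/r+|\chi|)/r$. From (\ref{mu}) and (\ref{id}),
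\begin{equation}\label{A}
A=f\big[U(s)e^{-c\chi}\mu/J-c'W\chi+O(\chi^2/r^2)\big],
\end{equation}
with no logarithms in the remainder. Hence (\ref{w}) gives
\begin{gather*}
r|A|\le Cf\Big(\frac{|\mu|}\Phi+\frac a{r^2}\Big),\qquad r|Y|\le C\Big(\frac yr|\chi_u|+\frac{af}{r^2}\Big)\le\frac{Caf}r,\\
|\zeta_{uv}|\le Ca\big(f/r^2+|x_{uv}|+|\eta_{uv}|+|\zeta_{uv}|\big).
\end{gather*}
Insert (\ref{xuv}) in (\ref{euv}). The term in $\eta_{uv}$ that appears on the right has relative size at most $Cy^2/(r^2J)\le Cg$, and can be absorbed. So can the terms multiplied by $a$. We obtain
\begin{equation}\label{sec}
\begin{gathered}
|\eta_{uv}|+|\zeta_{uv}|\le\frac{Caf}{r^2},\qquad|x_{uv}|\le Cf\Big(\frac{|\mu|}\Phi+\frac a{r^2}\Big),\\
|x_{uv}|+|Z_{uv}|\le\frac{Cf}{r^2},\qquad|\rho_{uv}|\le C\Big(\frac f{r^3}+\frac y{r^2}|\chi_u|\Big),
\end{gathered}
\end{equation}
where the last bound uses (\ref{rho}).

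\subsection{First derivatives}

On the initial ray $\eta_v=0$ and $x_v=1$. Integrating (\ref{sec}) in $u$ gives
\begin{equation}\label{dv}
\eta_v\ls a/r,\qquad (y/r)(1-x_v)\ls a/r .
\end{equation}
On $v=v_1$ we have $f=1$, so (\ref{mu}) gives $\eta_u=1+x_u\ls a/r$ there. Integrating backwards in $v$ gives
\begin{equation}\label{du}
\eta_u\ls\bar a/r\ \text{ everywhere},\qquad1+x_u\ls a/r\ \text{ in the exterior}.
\end{equation}
The definition of $\zeta$ gives $\zeta_v\ls a/r$ and $\zeta_u\ls af$.

Now define
\[
q=S_v-1=Jx_v+p,\qquad p=1-x_v+2\eta_v+\zeta_v,\qquad K=\frac q{Jf}.
\]
The constraint (\ref{con}) takes the form
\begin{equation}\label{K}
JfK_v={\cal R}\equiv2\rho_v-4\rho_v^2-\frac{J'}Jx_vp-cJx_v\chi_v-2\Phi\chi_v^2 .
\end{equation}
Since $2\rho_v=1-x_v+\eta_v$, the first three terms equal
\[
(1-J'/J)\,x_v(1-x_v)+O(a/r).
\]
This is $O(a/r)$ by (\ref{dv}), because $1-J'/J=O(y/r)$.

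In the exterior, therefore, $K_v\ls a/r^2$. On $v=v_1$ we have $K=1+O(a/r)$, so
\begin{equation}\label{fext}
K=1+O(a/r),\qquad f=1+O(a/r)\qquad\text{in the exterior}.
\end{equation}

In the throat put $D=q-Jf$. Integrating (\ref{K}) inwards from $v=u+L$ gives
\[
D\ls\bar ae^{v-u}+\int_v^{u+L}e^{v-v'}|{\cal R}|\,dv' .
\]
For $v\ge u$ we have ${\cal R}\ls a\Phi\asymp b^2+ae^{v-u}$. For $v\le u$ we have $\Phi\ls M$, and
\[
cJ\chi_v\ls g^2\Phi^3+\Phi\chi_v^2\ls a+\Phi\chi_v^2 ,
\]
so that ${\cal R}\ls a+\Phi\chi_v^2$. Both this quantity and its integral over $0\le v\le u$ are $O(b^2)$. Hence
\begin{equation}\label{D}
D\ls a\Phi\ls b^2(1+e^{v-u}),\qquad\int_0^v|D|\,dv\ls b^2(1+e^{v-u}).
\end{equation}
The definition of $q$ now gives
\begin{equation}\label{xv}
(J-1)x_v=Jf-1+D+O(a).
\end{equation}

For the other derivative we use (\ref{e1}) in the form
\[
(S_u+Jf)_v=f\big[\Phi(U(s)-U)+(J-J')(1-x_v)+J\eta_v\big]\ls ae^{v-u},
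\]
where $S_u=(J-1)x_u+2\eta_u+\zeta_u-2$. We integrate from the shock, on which $x_u=-\alpha f$ with $1-\alpha\le a$. By (\ref{sec}), $\eta_u$ and $\zeta_u$ change by $O(af)$. Thus in the throat
\begin{equation}\label{xu}
(J-1)x_u=-Jf+f(u,0)+O(a\Phi f).
\end{equation}

\subsection{Comparison with the 2D solution}

At the point that fixes the origin of $u$, $\eta=\ln f=O(b^2)$. Integrating (\ref{du}) along the shock and then (\ref{dv}) outwards, we get
\begin{equation}\label{eta}
\eta\ls b^2(1+\ln r).
\end{equation}
With (\ref{dv}), (\ref{du}) and (\ref{fext}), this bounds the exterior contribution to $\Delta$ by $O(b^2)$.

In the throat $e^x=J(1+O(y^2))$ and $e^xf=e^{v-u+\eta}$. On the shock, (\ref{jump}) says that $J=m+\alpha(Jf+D)$. Since $ym\ls a\Phi$, it follows that
\[
e^x=m+e^{-u}+O\big(b^2(1+e^{-u})\big)\qquad\text{on }v=0 .
\]
Next, (\ref{xv}), the identity $J(x_v-f)=D-p$ and the bound $yp\ls a$ give
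\[
(e^x-x)_v=e^{v-u+\eta}-1+O(|D|+a).
\]
We integrate this using (\ref{D}) and (\ref{eta}), and find
\begin{equation}\label{val}
e^x-x=\Phi_*-\ln\Phi_*+O\big(b^2(1+e^{v-u})\big).
\end{equation}
Since $\Phi_*-1\asymp\Phi_*$, this implies $x-x_*\ls b^2$, and then $\ln(f/f_*)\ls b^2$. The RST solution obeys (\ref{xv}) and (\ref{xu}) with $J$ replaced by $\Phi_*$, with $D=0$ and with no error terms. As $1/J-1/\Phi_*\ls b^2$, the derivatives agree as well. Therefore
\begin{equation}\label{Delta}
\Delta\ls b^2 .
\end{equation}

\subsection{The mass function}

Put $\hat\mu=J+e^{c\chi}qx_u/f$, which differs from $\mu$ by $O(1)$. From (\ref{e1}) and (\ref{K}),
\begin{align}
\hat\mu_v={}&x_v\big[J'-e^{c\chi}\Phi U-c'J\chi\big]+c'x_v\chi\hat\mu\nonumber\\
&-e^{c\chi}\Big[\frac{Up}W+KZ_{uv}-\frac{x_u}f({\cal R}+cq\chi_v)\Big].\label{muv}
\end{align}
By (\ref{id}) the first bracket has no term linear in $\chi$, so it is $O(\Phi\chi^2/r^2)$. The large linear term of ${\cal R}$ cancels too, which leaves ${\cal R}+cq\chi_v=2\rho_v+O(r^{-2})$. Also $p\ls1/r$, $\rho_v\ls1/r$ and $e^{c\chi}x_u/f=-1+O(1/r)$. For $v\ge u$ we have $K\ls1$, and so
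\[
(\hat\mu+\ln f)_v\ls r^{-2}.
\]
In that region $\ln f\ls1$, so $\hat\mu$ changes by $O(1)$ along an outgoing ray.

If $u\le0$, we start from the value $\hat\mu=m=\mu_*+O(1)$ on the shock, given by (\ref{jump}). If $u>0$ and $v\le u$, then $q\ls1$, and (\ref{val}) gives
\[
\hat\mu=J+O(1)=\mu_*+(u-v)+O(1).
\]
In all cases
\begin{equation}\label{mass}
\mu-\mu_*(u)\ls1+\max(u-v,0),\qquad\text{so that}\quad\sqrt g\,\mu\ls\delta .
\end{equation}

\section{The Radius Mode}

\subsection{Pointwise bounds}

Let $\psi=\sqrt\Phi\,\chi$ and $B=\delta+\sqrt E$. For $u\le v+L$, the Cauchy--Schwarz inequality on an ingoing ray gives $\chi^2\le E\int du/\Phi\ls Er/\Phi$. For $u>v+L$, the bound $|\chi_u|\le bf/\sqrt\Phi$ shows that $\chi$ changes further by only $O(bg/\sqrt\Phi)$. So $\psi\ls B\sqrt r$ everywhere.

Equation (\ref{chi}) is equivalent to
\begin{equation}\label{psi}
\psi_{uv}=\Big(\frac W2x_{uv}+\frac{4r-3}{4r^4}x_ux_v\Big)\psi+\frac{\Sigma-\Phi f\Pi_\chi}{2\sqrt\Phi}.
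\end{equation}
By (\ref{sec}) and (\ref{mass}),
\[
\psi_{uv}\ls f(|\psi|+\delta)/r^3+|\chi_u|/\sqrt\Phi,
\]
where the last term is needed only in the exterior. We integrate in $u$, using $E_{\rm in}$ for that term, and obtain
\begin{equation}\label{psiv}
\psi_v\ls Br^{-3/2}.
\end{equation}
Integrating (\ref{psiv}) outwards through the exterior gives $\psi\ls B$. Integrating (\ref{psi}) in $v$ from the shock then gives $\psi_u\ls Bf$. Since $\ell_v\ls1/r$ and $\ell_u\ls f$, these bounds and (\ref{mass}) imply
\begin{equation}\label{bE}
b\ls\delta+\sqrt E .
\end{equation}

\subsection{The energy}

Let $\partial_t=\partial_u+\partial_v$. Multiplying (\ref{chi}) by $\chi_t$ gives
\begin{align}
\big[\Phi(\chi_v^2+f\Pi)\big]_u&+\big[\Phi(\chi_u^2+f\Pi)\big]_v\nonumber\\
&=-\Phi_t\chi_u\chi_v+(\Phi f)_t\Pi+\Phi f\Pi_xx_t+\Sigma\chi_t .\label{en}
\end{align}
No flux enters through $u=u_0$ or $v=0$. In the exterior $x_t\ls a/r$. In the throat, (\ref{xv}) and (\ref{xu}) give $|\Phi_t|\le C+O(a\Phi)$. Hence $(y/r)x_t\ls a/r$ everywhere.

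The $t$ derivatives of $\ln(\Phi f)$ and $\ln(c'f)$ both equal $\eta_t+O(y/r)x_t$, so they are $O(\bar a/r)$. Also $\Pi_x\ls y\chi^2/r^4$. The first three terms on the right of (\ref{en}) are therefore $O(\bar ab^2f/r^3)$, apart from a term $C|\chi_u\chi_v|$ in the throat. The former contribution integrates to $O(b^4)$.

By (\ref{sec}) and (\ref{mass}), $\Sigma=-\frac12c'f\mu_*+\Sigma_1+\Sigma_2$, where
\begin{equation}\label{split}
\Sigma_1\ls\frac{yf}{r^3}\big(1+\max(u-v,0)\big),\qquad
|\Sigma_2|\le\begin{cases}Cf|\chi|&\text{in the throat},\\ C|\chi_u|&\text{in the exterior}.\end{cases}
\end{equation}
We integrate the term $c'f\mu_*\chi_t$ by parts. Because $|\partial_u\mu_*|\le1$ and $\bar a\mu_*\le b^2$, we have $(c'f\mu_*)_t\ls c'f$. The bulk and boundary terms are then $O(b\sqrt gM)=O(b\delta)$ by (\ref{int}), and so is $\iint\Sigma_1\chi_t$. In the exterior $\iint\Sigma_2\chi_t\ls b^2gM\le b^3$, where $\chi_u^2$ is estimated by $E_{\rm in}$. Thus on every sub-rectangle
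\begin{equation}\label{E}
E_{\rm out}+E_{\rm in}\le C\iint_{\rm throat}\big(|\chi_u\chi_v|+f|\chi\chi_t|\big)+O(b\delta+b^3).
\end{equation}

\subsection{Decay near the black hole}

Applying Gronwall's inequality to (\ref{E}) over the whole lifetime would lose a power of $m$. We avoid this by proving
\begin{equation}\label{led}
\iint_{\rm throat}\big(\chi_u^2/f+f\chi_v^2+f\chi^2\big)\ls\frac{b^2}{\theta(u_1)}+b^3 .
\end{equation}
Let $\partial_z=\partial_v-\partial_u$ and $\xi=1/\theta(u)+b+\sqrt y$. In the throat, the results of section 4 and (\ref{chi}) give
\begin{gather*}
\ell_v=f+O(\xi),\qquad\ell_u=-f+O(\xi f),\\
(\ln f)_v=1-f+O(\xi),\qquad(\ln f)_u=f-1+O(\xi),\\
\chi_{uv}=\tfrac12f\chi_z-2f\chi+O(\xi fb/\sqrt\Phi).
\end{gather*}
The following identities therefore hold up to $O(\xi fb^2/\Phi)$:
\begin{align}
(\chi_v^2)_u-(\chi_u^2)_v+(2f\chi^2)_z&=f\chi_z^2+4f(1-f)\chi^2,\label{i1}\\
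(\ell f\chi^2)_z&=2f^2\chi^2+2\ell f(1-f)\chi^2+2\ell f\chi\chi_z,\label{i2}\\
(\chi\chi_u-\chi_u^2/f)_v&=\chi_u^2/f+4\chi\chi_u+\tfrac12f\chi\chi_z-2f\chi^2 .\label{i3}
\end{align}
Integrate them over the throat. The errors contribute
\[
O\Big(b^2\int_{-L}^{u_1}\big(\theta^{-2}+b\theta^{-1}+\sqrt{g/\theta}\,\big)du\Big)=O\big(b^2/\theta(u_1)+b^3\big).
\]
The boundary terms vanish on $v=0$. They are $O(E/\theta(u_1))$ on $u=u_1$, and $O(b^2gM)$ on $v-u=L$.

Since $f\le1+O(b^2)$ by (\ref{Delta}), the negative part of $f(1-f)\chi^2$ integrates to $O(b^4)$. So (\ref{i1}) bounds the integrals of $f\chi_z^2$ and $f|1-f|\chi^2$ by the right side of (\ref{led}). Then (\ref{i2}) bounds that of $f\chi^2$, because $\ell\ls1$ and $2\ell|\chi\chi_z|\le\chi^2+\ell^2\chi_z^2$. Finally (\ref{i3}) bounds that of $\chi_u^2/f$. As $\chi_v=\chi_z+\chi_u$, this proves (\ref{led}).

\subsection{Completion of the proof}

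Equations (\ref{bE}), (\ref{E}) and (\ref{led}) give
\[
b^2\ls b\delta+b^3+b^2/\theta(u_1).
\]
Choose $k$ larger than the power of $L$ in this inequality, and put $u_c=u_\gamma-L^k$. If $u_c\ge0$, then $\theta(u_c)\ge L^k/C$. On the part $u\le u_c$ of the rectangle we then get $b\ls\delta$, and by (\ref{led}) this part contributes $O(\delta^2)$ to the integral in (\ref{E}). If $u_c<0$ we omit this step. In both cases the region $u-v\ge L$ contributes $O(b^2gM)$, because $f\ls e^{v-u}$.

In the rest of the throat, $u$ and $v$ lie within $CL^k$ of $u_\gamma$. By (\ref{F}), $C\Phi$ exceeds both $1+|u-u_\gamma|$ and $1+|v-u_\gamma|$ there. The remaining integral in (\ref{E}) is thus at most
\[
C\int\frac{E_{\rm out}\,du}{1+|u-u_\gamma|}+C\int\frac{E_{\rm in}\,dv}{1+|v-u_\gamma|}.
\]
Both weights have integral at most $C\ln L$. Gronwall's inequality in two variables therefore costs only a power of $L$, and $E\ls b\delta+b^3$. With (\ref{bE}) and (\ref{Delta}),
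\begin{equation}\label{fin}
b\ls\delta,\qquad\Delta\ls\delta^2 .
\end{equation}

We still have to check (\ref{boot}) on the initial ray. There $f=x_v=K=1$ and $\chi=\chi_v=p=0$, so $x_u=-1+\mu/J$ and (\ref{muv}) becomes $\mu_v=-Z_{uv}$. With (\ref{rho})--(\ref{zuv}) and (\ref{psi}), this is a linear system of ordinary differential equations for $(\sqrt g\,\mu,\psi_u)$, with coefficients bounded by $C/r^2$. The initial value is $(m\sqrt g,0)$, so both components stay below $C\delta$. Hence (\ref{boot}) holds with room to spare.

The evolution equations have the semilinear form $X_{uv}=\Gamma(X)X_uX_v+P(X)$, and (\ref{fin}) keeps them nondegenerate. For such a system, Picard iteration extends the solution in $\bar u$ as long as $X$ and its first derivatives are bounded. By continuity, the solution and (\ref{fin}) extend to $u_1=u_\gamma$.

Nothing in these bounds depends on $v_1$. By (\ref{du}) and (\ref{fext}), $\rho$ and $\rho_u$ are $O(\delta^2/r)$ in the exterior. So the functions $u(\bar u)$ converge in $C^2$ as $v_1\to\infty$. Their limit is the proper retarded time at ${\cal I}^+$, and all the estimates pass to the limit. Running the argument with $\gamma/2$ includes the ray $u=u_\gamma$ itself. This proves the theorem.

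\section{4D and 2D Hawking Radiation}

By (\ref{xv}), (\ref{D}) and (\ref{eta}), the outgoing expansion $x_v$ is negative for $v<u-O(\delta^2)$ and positive for $v>u+O(\delta^2)$. Also $x_u<0$ everywhere. So trapped spheres form, and the 4D apparent horizon lies within $O(\delta^2)$ of the 2D one.

The Hawking flux at ${\cal I}^+$ is given by the Schwarzian derivative of $\bar u(u)$ [4]. In our units the energy radiated up to time $u$ is
\begin{equation}
{\cal E}(u)=\int_{u_0}^u(\beta^2-2\beta_u)\,du,\qquad\beta=\partial_u\ln\frac{d\bar u}{du}=(\eta_u-1+\alpha f)\big|_{v=0}.
\end{equation}
For the RST solution $\beta_*=\partial_u\mu_*=-1+f_*(u,0)$. For $u\le-L$, both $\beta$ and $\beta_*$ are $O(\delta^2/r)$. For $u\ge-L$ we have $\beta-\beta_*\ls\delta^2(1/\theta+f_*(u,0))$, whose integral is $O(\delta^2)$. Hence
\begin{equation}\label{rad}
{\cal E}(u)=\ln(1+me^u)+\frac{me^u}{1+me^u}+O(\delta^2),\qquad u\le u_\gamma .
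\end{equation}
At $u_\gamma$ this is $m+1-\gamma-e^{\gamma-m}+O(\delta^2)$. For $m\ge1$ and $\gamma=1/4$, for example, the 4D solution is still regular after it has radiated more than the energy of the shock.

We can now see why the matching in [6] fails. With $w=me^{\bar u}$ the RST flux is $2w-w^2$, and $du=d\bar u/(1-w)$. Integrating the flux over $\bar u$ gives $2w-w^2/2$, which up to normalisation is the polynomial in eq.~(40) of [6]. Integrating it over $u$ gives $w-\ln(1-w)$, which is (\ref{rad}) and contains the logarithm of the 2D solution. The exterior stays close to the extremal black hole in the coordinates $(u,v)$. It is close to it in $(\bar u,v)$ only at early times.

Finally we derive the first 4D correction. We claim that, for $L\le u\le u_\gamma$,
\begin{equation}\label{cor}
{\cal E}(u)-{\cal E}(L)=\int_L^u(1-g\mu_*)\,du+O(\Xi),\qquad\Xi=\delta^2\Big(\frac1{\theta(u)}+\delta+g^{1/4}\Big).
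\end{equation}
Note that $gM\le\delta^2/\theta\le\Xi$. For $u\ge L$ we have $\beta=-1+\eta_u+O(e^{-u})$, and $\eta_u\to0$ as $v\to\infty$. Therefore
\begin{equation}\label{Eeta}
{\cal E}(u)-{\cal E}(L)=u-L+2\int_L^udu\int_0^\infty dv\,\eta_{uv}+O(\Xi).
\end{equation}

Where $v-u\le L/2$, we have $y\ls\sqrt g$. There (\ref{euv}), (\ref{zuv}) and (\ref{sec}) bound $\eta_{uv}$ by the integrand of (\ref{led}) plus $(g^{1/4}+\delta)af$. This region contributes $O(\Xi)$.

Where $v-u\ge L/2$, the quantities $f$, $x_v$ and $-x_u$ are $1+O(\delta)$, and $1/J\ls\sqrt g$. Write $\simeq$ for equality up to $O((\delta a+g)/r^2)$, an error whose integral is $O(\Xi)$. From (\ref{xuv}), (\ref{euv}), (\ref{A}) and (\ref{mass}),
\begin{equation}\label{lin}
\eta_{uv}\simeq-\frac{y^2U(s)}{r^2JW}\,\mu_*+\Big(\frac{y^2}{r^2}c'-4s''\Big)\chi+(2s'\chi)_z .
\end{equation}
To evaluate the term in $\chi$ we use the function
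\[
\vartheta=g\Big(\frac2r-\frac3{2r-1}\Big),\qquad\text{which obeys}\qquad-2(\Phi\vartheta')'+2\Phi V\vartheta=\frac{y^2}{r^2}c'-4s''.
\]
Put $\tau=\sqrt\Phi\,\vartheta$. Multiplying (\ref{chi}) by $\vartheta$ and using (\ref{split}), we get
\begin{equation}\label{green}
\Big(\frac{y^2}{r^2}c'-4s''\Big)\chi\simeq-\tfrac12\vartheta c'\mu_*-2(\tau\psi_v)_u+2(\tau_u\psi)_v .
\end{equation}
By section 5.1, each of $s'\chi$, $\tau\psi_v$ and $\tau_u\psi$ is $O(\delta\sqrt{gy}/r^2)$. So the total derivatives in (\ref{lin}) and (\ref{green}) give $O(gM)$ on rays of constant $u$, $O(\delta^2g^{1/4})$ on $v-u=L/2$, and nothing at infinity. In the remaining terms we may replace $dv$ by $dx$ and extend the range to all $x$, at a cost $O(\Xi)$. The two integrals are
\begin{gather*}
\int\frac{y^2U(s)}{r^2JW}\,dx=g\int_1^\infty\frac{(2r^2-1)\,dr}{r^2(2r-1)^2}=g(4\ln2-2),\\
\frac12\int\vartheta c'\,dx=g\Big(\frac52-4\ln2\Big).
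\end{gather*}
Their sum is $g/2$, and (\ref{Eeta}) gives (\ref{cor}).

As a check, a static 4D black hole with $r_H/r_s=1+\epsilon$ has temperature $1/(2\pi\sqrt{1+\epsilon})$ in our units [1,2], and $\epsilon\approx g\mu_*$. Its thermal flux is $1-g\mu_*$ to first order, in agreement with (\ref{cor}).

The RST value of the left side of (\ref{cor}) is $u-L+O(g)$. Take $m=g^{-j}$ with $0<j<\frac12$, and choose $u$ so that $\mu_*=m/2$. The 4D and 2D energies then differ by $\frac38gm^2(1+o(1))$. Hence the error $\delta^2$ in (\ref{rad}) is optimal up to logarithms.

\section{Conclusions}

The 2D evaporating black hole of RST is the throat of a nonlinear, asymptotically flat 4D S-wave solution. The agreement continues past the formation of the apparent horizon and past the time at which the energy of the shock has been radiated. At weak enough coupling it holds up to any fixed distance from the last ray. The small parameter is $gm^2$, so neither $\kappa$ nor the 2D mass has to be small. The 4D degrees of freedom also do not prevent the 2D black hole from radiating slightly more than its mass, a possibility raised in [6].

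The proof concerns the spherically symmetric action (\ref{act}). It does not cover non-spherical perturbations, the model without the RST counterterm, or the future of the last ray, where a boundary condition at the singularity is needed. Equation (\ref{cor}) suggests that for $gm^2\gtrsim1$ the 2D solution should be replaced by one with a slowly varying temperature. We have not proved this.

\vspace{1cm}
\noindent{\bf References}
\begin{enumerate}
\item G.W. Gibbons and K. Maeda, {\em Nucl. Phys.} {\bf B298}, 741 (1988);\\ D. Garfinkle, G.T. Horowitz and A. Strominger, {\em Phys. Rev.} {\bf D43}, 3140 (1991).
\item S.B. Giddings and A. Strominger, {\em Phys. Rev.} {\bf D46}, 627 (1992), hep-th/9202004.
\item T. Banks, A. Dabholkar, M.R. Douglas and M. O'Loughlin, {\em Phys. Rev.} {\bf D45}, 3607 (1992), hep-th/9201061.
\item C.G. Callan, S.B. Giddings, J.A. Harvey and A. Strominger, {\em Phys. Rev.} {\bf D45}, R1005 (1992).
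\item J.G. Russo, L. Susskind and L. Thorlacius, {\em Phys. Rev.} {\bf D46}, 3444 (1992), hep-th/9206070.
\item Y. Peleg, ``4D and 2D Evaporating Dilatonic Black Holes'', hep-th/9303170.
\item C.F.E. Holzhey and F. Wilczek, {\em Nucl. Phys.} {\bf B380}, 447 (1992), hep-th/9202014.
\item R. G\"uven and E. Y\"or\"uk, {\em Phys. Rev.} {\bf D54}, 6413 (1996);\\ P. Aniceto and J.V. Rocha, arXiv:1703.07414.
\item D.A. Lowe and M. O'Loughlin, hep-th/9305125;\\ A. Fabbri, D.J. Navarro and J. Navarro-Salas, hep-th/0004027;\\ K. Diba and D.A. Lowe, hep-th/0202005.
\item Y. Angelopoulos, C. Kehle and R. Unger, arXiv:2410.16234.
\item M. Dafermos and I. Rodnianski, {\em Comm. Pure Appl. Math.} {\bf 62}, 859 (2009).
\end{enumerate}

\end{document}
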